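\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cX}{\mathcal{X}}
\title[Non-noetherian $\GL$-algebras of large rank]{Non-noetherian $\GL$-algebras of large rank\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $P$ be a finite length polynomial representation over a field of positive characteristic. We prove that every equivariant quotient of $k[P]$ having a single point of sufficiently large rank contains an infinite ascending chain of $\GL$-stable ideals. In particular, the Krull dimension of a finitely generated noetherian $\GL$-algebra grows at most linearly. Our results build on the work of Ganapathy.
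\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
A finitely generated $\GL$-algebra over a field $k$ is an equivariant quotient of $k[P]=\Sym(P)$, where $P$ is a finite length polynomial representation of the infinite general linear group. We call it \emph{noetherian} if its $\GL$-stable ideals satisfy the ascending chain condition. Cohen's theorem \cite{Co} gives this property when $P$ is a sum of copies of $k^\infty$. In characteristic zero it also holds for bounded algebras \cite{Sn} and for $P=\Sym^2(k^\infty)$ and $\bigwedge^2(k^\infty)$ \cite{NSS}. Draisma \cite{Dr} proved the chain condition for radical ideals in all cases.

Ganapathy \cite{G1}, building on work of Draisma--Krasilnikov--Krone, found the first failure: $k[\bigwedge^2(k^\infty)]$ is not noetherian in characteristic two. He then gave an example in each characteristic $p>0$, the algebra generated by the polarized elementary symmetric polynomials in $p$ variables \cite{G2}, and left open the case of algebras generated in degrees less than $p$. Both proofs depend on the particular algebra, so they do not reveal how common the failure is.

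\begin{question}\label{ques:main}
Suppose $k$ has characteristic $p>0$. Which equivariant quotients of $k[P]$ are noetherian?
\end{question}

We show that this can happen only if all points of the quotient have small rank. From now on $k$ has characteristic $p>0$, and $K$ is its algebraic closure. We view a $\GL$-algebra $R$ as a functor. A \emph{point} of $R$ on a finite dimensional $K$-vector space $V$ is a $K$-algebra map $R(V)\to K$. Points pull back along linear maps. The \emph{rank} of a point is the least $\rho$ such that it is pulled back along a map $V\to K^\rho$. For example, a point of $k[(k^\infty)^{\otimes d}]$ is a $d$-linear form, and its rank is the number of linear forms needed to express it.

Fix integers $m,a,b\geq0$. Let $U_N=K^m\oplus K^N\oplus K^N$, with coordinates $(l,y,y')$, and put
\[
z(v,u)=\sum_{i=1}^N y_i(v)^{p^a}\,y'_i(u)^{p^b}.
\]
This biadditive form is preserved when $g\in\GL_N(K)$ acts by $(1,g^{(b)},(g^{(a)})^{-T})$, where $g^{(i)}$ is obtained by raising the entries of $g$ to the power $p^i$. A point is \emph{$N$-hyperbolic} if, for some $m,a,b$, it is a $\GL_N(K)$-invariant point on $U_N$ that is not pulled back along $l\colon U_N\to K^m$. The heart of the paper is the following criterion.

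\begin{theorem}\label{thm:criterion}
Let $R$ be a $\GL$-algebra finitely generated in degrees at most $d$. If $R$ has an $N$-hyperbolic point with $N\geq 7d+2p^2$, then $R$ is not noetherian.
\end{theorem}

Hyperbolic points cannot be avoided in large rank.

\begin{theorem}\label{thm:exist}
Given $P$ and $N\geq1$, there is an integer $r$ such that every equivariant quotient of $k[P]$ with a point of rank greater than $r$ has an $N$-hyperbolic point.
\end{theorem}

Together these give our main result.

\begin{theorem}\label{thm:main}
For every finite length polynomial representation $P$ there is an integer $r=r(P)$ with the following property. If $R$ is a noetherian equivariant quotient of $k[P]$, then all points of $R$ have rank at most $r$, and
\[
\dim R(k^n)\leq rn+\dim_k P(k^r)\qquad\text{for all }n.
\]
\end{theorem}

Here $\dim R(k^n)$ is the Krull dimension. Thus no $\GL$-variety of superlinear dimension has a noetherian coordinate ring, whatever its equations and whatever the prime $p$. The main theorem of \cite{G1} is the case $p=2$, $R=k[\bigwedge^2(k^\infty)]$. By Cohen's theorem for $(k^\infty)^{\oplus r}$, the linear order of growth is optimal, and $r$ must depend on $P$.

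The results also apply to many algebras of linear growth. For $d\geq2$, the $d$-linear form $z(v_1,v_2)l(v_3)\cdots l(v_d)$, with $m=1$ and $a=b=0$, is $N$-hyperbolic and has tensor rank at most $N$. So the coordinate ring of the variety of $d$-linear forms of border rank at most $N$ is not noetherian once $N\geq7d+2p^2$. In characteristic zero these rings are bounded, and hence noetherian.

We do not obtain a complete answer to Question~\ref{ques:main}. Algebras with only points of small rank can be of either kind: the exterior algebra studied in \cite{G1} is not noetherian, and all its points have rank zero. Our proof gives no explicit value of $r(P)$, and it does not address the noetherian problem in characteristic zero.

In \S\ref{s:prelim} we realize an analogue of the cycles of \cite{G1} in an exterior algebra over $\bZ$, where it is divisible by $p$ exactly once. In \S\ref{s:proofs} we deform a hyperbolic point to transport these cycles to $R$. The use of Frobenius splittings in that step comes from \cite{G2}. Theorem~\ref{thm:exist} rests on Draisma's induction \cite{Dr} (see also \cite{BDS}) and on an ultraproduct argument in the style of \cite{ESS}.

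\section{Recollections and cycles}\label{s:prelim}
Polynomial representations are strict polynomial functors, and $\GL$-stable ideals are ideals that are subfunctors. We work over $K$ unless stated otherwise. Let $R$ be a quotient of $K[P]$, where $P$ has degree at most $d$.

Given $f\in R(K^e)$ and $v_1,\dots,v_e\in V$, the \emph{specialization} $f(v_1,\dots,v_e)\in R(V)$ is the image of $f$ under the corresponding map $K^e\to V$. The $\GL$-stable ideal generated by $f$ is the ideal generated by its specializations. The algebra $R(V)$ is generated by the specializations of elements of $P(K^d)$.

A point $x$ on $V$ turns $f$ into a polynomial function $f_x$ on $V^e$. The \emph{radical} of $x$ is the subspace of those $v\in V$ such that every $f_x$, with $f\in P(K^d)$, is unchanged when a multiple of $v$ is added to any argument. The point is pulled back along any projection whose kernel is the radical. It follows that its rank is the codimension of the radical.

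\begin{lemma}\label{lem:rank}
If $R$ has a point of rank $\rho$, then $\dim R(K^n)\geq\rho(n-\rho)$ for $n\geq\rho$. If all points of $R$ have rank at most $r$, then $\dim R(K^n)\leq rn+\dim_K P(K^r)$.
\end{lemma}
\begin{proof}
In the first case there is a point on $K^\rho$ with zero radical. Its pullbacks along the maps $K^n\to K^\rho$ extending the identity have distinct radicals, so they are distinct. In the second case all points on $K^n$ lie in the image of $\operatorname{Hom}(K^n,K^r)\times P(K^r)^*$.
\end{proof}

We use three classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item The polynomial invariants of $\GL_N(K)$ on tuples of vectors and covectors are generated by the pairings \cite{DP}.
\item Let $c$ be even. Let $\cX$ be the reduced variety of matrices of a given size and rank at most $c$ that are alternating or, for odd $p$, symmetric. Its ideal is generated by the Pfaffians of size $c+2$, respectively the minors of size $c+1$ \cite{DP}.
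\item The ring $K[\cX]$ is Frobenius split, since $\cX$ is open in a Schubert variety \cite{LR,MR}. Hence, for $q$ a power of $p$, the relation $g^q\in(g_1^q,\dots,g_j^q)$ in $K[\cX]$ implies $g\in(g_1,\dots,g_j)$.
\end{enumerate}
We always take $c=2p(p-1)$.

For $n\geq3$, the \emph{cycle} of an $n\times n$ matrix $S$ is
\[
w_n(S)=\prod_{i\in\bZ/n}S_{i,i}^{\,p-1}S_{i,i+1}.
\]
Let $D$ be the exterior algebra over $\bZ$ on the entries of $2n$ vectors $\theta_1,\dots,\theta_n,\eta_1,\dots,\eta_n$, each having $p$ entries indexed by $\bZ/p$. For two of these vectors put
\[
\xi\cdot\xi'=\sum_{\nu\in\bZ/p}\xi_\nu\,\xi'_{\nu+\epsilon},
\]
where $\epsilon=0$ for odd $p$ and $\epsilon=1$ for $p=2$. Let $C\subset D$ be the commutative ring generated by these dot products, graded so that they have degree one. Set
\[
\Lambda=C\otimes K,\qquad \overline D=D\otimes K,\qquad \fn=\ker(\Lambda\to\overline D).
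\]
Let $\fa\subset\Lambda$ be the ideal generated by the homogeneous elements of $\fn$ of degree less than $pn$. We need three matrices over $C$: the matrix $Y=(\theta_i\cdot\eta_j)$, the symmetric matrix $Z^+=Y+Y^T$, and the alternating $2n\times2n$ matrix $Z^-$ of all dot products. The upper right block of $Z^-$ is $Y$. We use $Z^+$ only when $p$ is odd.

The next result plays the role that the theorem of Draisma--Krasilnikov--Krone plays in \cite{G1}.

\begin{proposition}\label{prop:cycle}
The elements $w_n(Y)$ and, for odd $p$, $w_n(Z^+)$ lie in $\fn$ but not in $\fa$.
\end{proposition}
\begin{proof}
Let $\tau\colon D\to\bZ$ be the coefficient of the top monomial $\prod_{i,\nu}\theta_{i,\nu}\eta_{i,\nu+\epsilon}$. Both cycles are multiples of this monomial. We have
\[
Y_{i,i}^{\,p-1}=(p-1)!\sum_{\nu_i}\ \prod_{\nu\neq\nu_i}\theta_{i,\nu}\eta_{i,\nu+\epsilon}.
\]
The factors $Y_{i,i+1}$ can supply the missing variables only if all the $\nu_i$ are equal. Hence
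\[
\tau(w_n(Y))=(-1)^{n-1}p\,((p-1)!)^n.
\]
In $w_n(Z^+)$ the off-diagonal factors must supply one entry of $\theta_i$ and one of $\eta_i$ for each $i$. This leaves only the two orientations of the cycle, so $\tau(w_n(Z^+))=2^{n(p-1)+1}\tau(w_n(Y))$. In both cases the value of $\tau$ is divisible by $p$ exactly once. In particular the cycles lie in $\fn$.

Let $\sigma$ be the automorphism of $D$ that increases every index $\nu$ by one. It fixes $C$ pointwise. It preserves $\tau$, since the number of vectors is even. So for every $\sigma$-invariant $g\in D$,
\begin{equation}\label{eq:trace}
\tau((\xi\cdot\xi')g)=p\,\tau(\xi_0\xi'_\epsilon g).
\end{equation}
Thus $\tau(C)\subset p\bZ$, and $\tau/p$ induces a linear functional on $\Lambda$ that is nonzero on the cycles.

It remains to see that this functional kills $\fa$. The ideal $\fn$ is spanned by the images of homogeneous elements $pg\in C$ with $g\in D$. Such a $g$ is $\sigma$-invariant, because $D$ is torsion free. The degree $pn$ part of $\fa$ is therefore spanned by elements $h\cdot pg$ with $h\in C$ homogeneous of positive degree. By \eqref{eq:trace}, $\tau(h\cdot pg)\in p^2\bZ$.
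\end{proof}

\begin{lemma}\label{lem:inX}
Over $\overline D$, the matrices $Z^-$ and $Z^+$ satisfy the respective equations in \textup{(F2)}.
\end{lemma}
\begin{proof}
If $p=2$, then $\overline D$ is commutative and $Z^-$ is the wedge product of two vectors. Its Pfaffians of size at least four vanish.

Let $p$ be odd. The matrix $Z^-$ is a sum of $p$ matrices of the form $(\xi_i\xi_j)$, where the $\xi_i$ are odd elements. A Pfaffian of size $2j$ of such a matrix is $(2j-1)!!$ times a monomial, so it vanishes when $2j>p$. The expansion of the Pfaffian of a sum shows that all Pfaffians of $Z^-$ of size greater than $p(p-1)$ vanish.

Similarly, $Z^+$ is a sum of $2p$ matrices $(\xi_i\xi'_j)$ with $\xi_i,\xi'_j$ odd. A minor of size $j$ of such a matrix is divisible by $j!$. So the minors of $Z^+$ of size greater than $2p(p-1)$ vanish.
\end{proof}

We also need cycles in the presence of a part of ordinary finite rank. For a square matrix $G$ of size $\rho+n$, let $S_{i,j}$ be the minor with rows $1,\dots,\rho,\rho+i$ and columns $1,\dots,\rho,\rho+j$. Define
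\[
w_{\rho,n}(G)=w_n(S).
\]
A \emph{superalgebra} is a $\bZ/2$-graded $K$-algebra whose even elements are central and whose odd elements square to zero. A row vector has \emph{type $(\rho|j)$} if it consists of $\rho$ even entries followed by $j$ odd entries. A square matrix has type $(\rho|j)$ if its diagonal blocks, of sizes $\rho$ and $j$, are even and its other blocks are odd.

\begin{lemma}\label{lem:vanish}
Let $G$ be a matrix of size $\rho+n$ over a superalgebra. Then $w_{\rho,n}(G)=0$ in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G_{i,j}=\iota_i\kappa_j^T$, where the vectors $\iota_i,\kappa_j$ have type $(\rho|p)$.
\item The prime $p$ is odd, $G$ is symmetric, and $G_{i,j}=\iota_i\Omega\iota_j^T$, where the vectors $\iota_i$ and the matrix $\Omega$ have type $(\rho|2p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\rho=0$. Case (a) is a specialization of the identity $w_n(Y)=0$ in $\overline D$. In case (b), the symmetry of $G$ lets us replace $\Omega$ by its skew part. Take the entries of the $\iota_i$ to be free odd variables. Then $w_n(G)$ is their product times a polynomial in the entries of $\Omega$. If $\Omega$ is an invertible skew matrix over $K$, a linear change of variables turns $G$ into $Z^+$, so the polynomial vanishes at $\Omega$. By density it is zero.

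Now let $\rho$ be arbitrary. We may take all entries of the data to be free variables. In case (b) we do this after writing $G_{i,j}=\frac12(\iota_i\Omega\iota_j^T+\iota_j\Omega\iota_i^T)$, which is again of the stated form. The leading $\rho\times\rho$ minor $\Delta$ is nonzero modulo the odd variables. So it is a nonzerodivisor, and we may invert it. In case (b) put $\kappa_j^T=\Omega\iota_j^T$.

For $i>\rho$, subtract from $\iota_i$ an even linear combination of $\iota_1,\dots,\iota_\rho$ to obtain $\bar\iota_i$ with $\bar\iota_i\kappa_j^T=0$ for $j\leq\rho$. The Schur complement $S/\Delta$ has entries $\bar\iota_i\kappa_j^T$ for $i,j>\rho$. The even parts of $\kappa_1,\dots,\kappa_\rho$ form an invertible matrix, as one sees modulo the odd variables. The $\rho$ equations therefore determine $\bar\iota_i$ from its odd part $\xi_i$, and $\bar\iota_i=\xi_iL$ with $L$ independent of $i$.

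In case (a) the Schur complement has entries $\xi_i(L\kappa_j^T)$, where $L\kappa_j^T$ is odd. In case (b) it is symmetric, with entries $\bar\iota_i\Omega\bar\iota_j^T=\xi_i\Omega'\xi_j^T$ for a matrix $\Omega'$ with even entries. In both cases the result for $\rho=0$ applies.
\end{proof}

\section{Proofs of Theorems~\ref{thm:criterion},~\ref{thm:exist}, and~\ref{thm:main}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $R$ as a quotient of $k[P]$ with $P$ of degree at most $d$. Let $x$ be the hyperbolic point, and put $q=p^{a+b}$.

\smallskip\noindent\emph{Step 1: normalizing the point.}
For $f\in P(K^e)$, the function $f_x^q$ is an invariant polynomial in the coordinates $l$, $y^{p^a}$ and $y'^{p^b}$ of its arguments. By (F1),
\[
f_x(v_1,\dots,v_e)^q=\mu_f\bigl(l(v_i),z(v_i,v_j)\bigr)
\]
for a polynomial $\mu_f$. When $e\leq N$, the arguments of $\mu_f$ take arbitrary values, so $\mu_f$ is unique. Some $\mu_f$ with $f\in P(K^d)$ involves $z$, since $x$ is hyperbolic. We claim that, at the cost of assuming only $N\geq3d+c$, we may arrange:
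\begin{itemize}
\item[$(*)$] If $p=2$ and $a=b$, then every $\mu_f$ with $f\in P(K^d)$ is unchanged when an alternating matrix is added to $(z(v_i,v_j))$.
\end{itemize}
Suppose $(*)$ fails, and put $N'=3d+4$. Consider $U_d\oplus K^{N'}\oplus K^{N'}$, with the standard form $z'$ on the last two summands. The form $z|_{U_d}\oplus(z'+z'^T)$ has a matrix of rank at most $d+2N'\leq N$. So it is the pullback of $z$ along a linear map to $U_N$ that preserves $l$. Pull back $x$ along this map. The polynomials of the new point are
\[
\mu_f(l,\ z|_{U_d}+z'+z'^T).
\]
They are unchanged by adding an alternating matrix to $z'$. One of them involves $z'$, because $(*)$ failed for $x$. With $U_d$ in the role of $K^m$, the new point is $N'$-hyperbolic and satisfies $(*)$.

\smallskip\noindent\emph{Step 2: choosing a function.}
Choose a weight vector $f\in P(K^e)$, with all $e$ entries of its weight positive, such that $\mu=\mu_f$ involves $z$. Do so with $e$ as large as possible; note that $e\leq d$. Write $\mu=\mu^0+\mu^+$, where $\mu^0$ involves only $l$ and each monomial of $\mu^+$ involves $z$.

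The element $f(v+v',\dots)-f(v,\dots)-f(v',\dots)$ of $P(K^{e+1})$ is a sum of weight vectors with $e+1$ positive entries. By maximality, $\mu^+$ is additive in its first argument, and likewise in the others. It cannot involve $z(v_i,v_i)$, since substituting $v+v'$ for $v_i$ would introduce the new variable $z(v,v')$. It is then an additive polynomial in the remaining variables that involve $v_i$. Consequently, in every monomial of $\mu^+$, each $v_i$ appears in exactly one variable, and each exponent is a power of $p$.

Let $s$ be the least exponent with which a variable $z(v_i,v_j)$ occurs, and renumber so that this happens with $i=1$. Write the arguments as $(v;\bu)$, where $\bu=(u_2,\dots,u_e)$. Homogeneity in $v$ gives
\[
\mu^+(v;\bu)=\sum_{j=2}^e\alpha_j\,z(v,u_j)^s+\sum_{j=2}^e\beta_j\,z(u_j,v)^t+\sum_{j=1}^m\lambda_j\,l_j(v)^{sp^a},\qquad t=sp^{a-b}.
\]
Here $\alpha_j$ and $\beta_j$ involve neither $v$ nor $u_j$, and some $\alpha_j$ is nonzero. If $a<b$, the second sum is absent by the choice of $s$. If $a>b$, then $p$ divides $t/s$. We distinguish three cases and define polynomials $\delta_j$.
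\begin{enumerate}[label=(\Roman*)]
\item Either $a\neq b$, or $p$ is odd and $\alpha_j\neq\beta_j$ for some $j$. Put $\delta_j=\alpha_j$ if $a\neq b$, and $\delta_j=\alpha_j-\beta_j$ if $a=b$.
\item $a=b$ and $p=2$. Then $\alpha_j=\beta_j$ for all $j$ by $(*)$. Put $\delta_j=\alpha_j$.
\item $a=b$, $p$ is odd, and $\alpha_j=\beta_j$ for all $j$. Renumber so that $\alpha_2\neq0$, and replace $f$ by $f(v_1,v_2,\dots)+f(v_2,v_1,\dots)$. This preserves the description of $\mu^+$ and doubles $\alpha_2$ and $\beta_2$. With the new coefficients, put $\delta_j=\alpha_j+\beta_j$.
\end{enumerate}
In each case we may assume $\delta_2\neq0$. Let $F\in R(K^e)$ be the image of $f^q$.

\smallskip\noindent\emph{Step 3: deforming the point.}
Fix $n\geq3$. Put $U=U_{3d}$ and $V=U\oplus E$, where $E=K^{2n}$ in cases (I) and (II), and $E=K^n$ in case (III). Write $v=v^U+v^E$, and let $\varepsilon_i$ be the standard basis of $E$. Let $\cX$ be the variety in (F2) of matrices of size $\dim E$. We take alternating matrices in cases (I) and (II), and symmetric matrices in case (III).

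For $B\in\cX$, let $B^\flat$ be the strictly upper triangular part of $B$ in case (II), and let $B^\flat=B$ otherwise. Define on $V$
\[
l(v)=l(v^U),\qquad z_B(v,u)=z(v^U,u^U)+\sum_{i,j}(v^E_i)^{p^a}(u^E_j)^{p^b}B^\flat_{i,j}.
\]
There is a point $x_B$ of $R$ on $V$ such that
\begin{equation}\label{eq:xB}
g_{x_B}^q=\mu_g(l,z_B)\qquad\text{for all }g\in P(K^d).
\end{equation}
Indeed, in cases (I) and (III) the matrix of $z_B$ has rank at most $3d+c\leq N$. So $(l,z_B)$ is pulled back along a linear map $V\to U_N$, and we pull back $x$ along it. In case (II), the quadratic form with matrix $B^\flat$ has polar form $B$. It is therefore a sum of at most $c/2+1\leq c$ products of linear forms. Hence $B^\flat$ differs from a matrix of rank at most $c$ by an alternating matrix, and $(*)$ lets us argue in the same way. By \eqref{eq:xB}, the function $B\mapsto x_B(g)^q$ lies in $K[\cX]$ for every $g\in R(V)$.

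All exponents of $z$ in $\mu$ are multiples of $s$. So for $v\in V$ and $\bu\in V^{e-1}$, the formula for $x_B(F(v;\bu))$ is a polynomial $M(v;\bu)$ in the variables $H_{i,j}=B_{i,j}^s$. Its degree is bounded independently of $n$. We regard $H$ as a generic alternating or symmetric matrix, and write
\[
H(v,u)=\sum_{i,j}(v_i^E)^{sp^a}(u^E_j)^{sp^b}H_{i,j}.
\]
Step 2 gives $M(v;\bu)=M(v^U;\bu)+M(v^E;\bu)$, and
\begin{equation}\label{eq:row}
M(v^E;\bu)=\sum_j\delta_j(\bu)H(v,u_j)+\sum_j\beta_j(\bu)H(u_j,v)^{t/s}.
\end{equation}
The last sum is present only when $a>b$, and the coefficients are evaluated using $(l,z_B)$.

\smallskip\noindent\emph{Step 4: the part of finite rank.}
The functions $\mu(v;-)$ on $U^{e-1}$, for $v\in U$, span a finite dimensional space. Choose a basis $\mu(\hat v_i;-)$, $1\leq i\leq\rho$, and tuples $\hat\bu_1,\dots,\hat\bu_\rho\in U^{e-1}$ such that $Q=(\mu(\hat v_i;\hat\bu_j))$ is invertible. For $v\in V$, write $\mu(v^U;-)=\sum_i c_i(v)\mu(\hat v_i;-)$ with $c_i(v)\in K$. The choices of $\rho$, $\hat v_i$ and $\hat\bu_j$ do not depend on $n$. We claim that
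\begin{equation}\label{eq:split}
M(v;\bu)=\sum_{i=1}^\rho c_i(v)M(\hat v_i;\bu)+M(v^E;\bu)\qquad\text{for all }v\in V,\ \bu\in V^{e-1}.
\end{equation}

Since $\mu^+$ is additive and homogeneous in $v$, and $K$ is perfect, the difference of the two sides has the form $g(l(\bu))+\mu^+(v_0;\bu)$. Here $g$ is a polynomial, $v_0$ is a single vector of $U$, and we evaluate using $z_B$. This expression vanishes for $\bu\in U^{e-1}$. It therefore suffices to show that, for any matrix $B$ over $K$, the values of $l$ and $z_B$ on $(v_0,\bu)$ are also attained on a tuple $(v_0,\bu')$ in $U$.

Consider the vectors in the $y$-summand of $U$, and those in the $y'$-summand, that are orthogonal under $z$ to $v_0$ and to all $u_j^U$. Each of these two subspaces has codimension at most $d$ in its summand. So $z$ pairs them with rank at least $d$. We can thus find $o_j$ in the first and $o'_j$ in the second with
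\[
z(o_i,o'_j)=z_B(u_i^E,u_j^E)\qquad(2\leq i,j\leq e).
\]
The vectors $u'_j=u_j^U+o_j+o'_j$ have the required values. This proves \eqref{eq:split}.

\smallskip\noindent\emph{Step 5: the chain of ideals.}
For $j\geq3$ define $\gamma_j=w_{\rho,j}(G)$, where $G$ is the following matrix of size $\rho+j$ over $R$:
\[
G_{i,i'}=
\begin{cases}
F(v_i;\bu_{i'})&\text{in cases (I) and (II)},\\[2pt]
F(v_i,v_{i'},\bt)+\sum_{\nu=1}^\rho F(v_i;\bu_\nu)F(v_{i'};\bu_\nu)&\text{in case (III)}.
\end{cases}
\]
Here $\bt$ is an $(e-2)$-tuple, and the $v_i$ and the members of the tuples are distinct basis vectors of $K^\infty$. Specializing all these vectors in $V$ and replacing $F$ by $M$ turns $\gamma_j$ into a polynomial in $H$. We call these polynomials the \emph{values} of $\gamma_j$. Their degrees are bounded in terms of $j$, independently of $n$. Put $Z=Z^-$ in cases (I) and (II), and $Z=Z^+$ in case (III).

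\emph{Every value of $\gamma_j$ vanishes at $H=Z$ over $\overline D$.} At $H=Z$ we have $H(v,u)=\xi(v)\psi(u)^T$, where $\xi(v)$ and $\psi(u)$ are odd vectors. Their length is $p$ in cases (I) and (II), and $2p$ in case (III). The last sum in \eqref{eq:row} vanishes, because even elements of positive degree in $\overline D$ have zero $p$-th power. Put $\iota(v)=(c_1(v),\dots,c_\rho(v),\xi(v))$. Then \eqref{eq:row} and \eqref{eq:split} give
\[
M(v;\bu)=\iota(v)\kappa(\bu)^T
\]
for a vector $\kappa(\bu)$ of the same type. In cases (I) and (II) we conclude by Lemma~\ref{lem:vanish}(a).

In case (III), $H(v,v')=\xi(v)\Omega_0\xi(v')^T$ for a constant skew matrix $\Omega_0$. Since $M$ is symmetric in its first two arguments, we can apply \eqref{eq:split} in both. The terms with exactly one of these arguments in $E$ are described by \eqref{eq:row}. By Step 2, the term $M(v^E,v'^E,\bt)$ is a combination of $H(v,v')$ and the products $H(v,t_i)H(v',t_{i'})$, with coefficients depending only on $\bt$. Hence $M(v,v',\bt)=\iota(v)\Omega\iota(v')^T$ for a matrix $\Omega$ of type $(\rho|2p)$ depending on $\bt$. Each product $M(v;\bu_\nu)M(v';\bu_\nu)$ has this form too. So Lemma~\ref{lem:vanish}(b) applies.

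\emph{For large $n$, some value of $\gamma_n$ is nonzero at $H=Z$ over $\Lambda/\fa$.} Choose $\bt\in U^{e-2}$ with $\delta_2(\bt)\neq0$. Specialize the $v_i$ to $\hat v_1,\dots,\hat v_\rho,\varepsilon_1,\dots,\varepsilon_n$.

In cases (I) and (II), specialize the $\bu_i$ to $\hat\bu_1,\dots,\hat\bu_\rho,(\varepsilon_{n+1},\bt),\dots,(\varepsilon_{2n},\bt)$. The $p$-th powers in \eqref{eq:row} lie in $\fn$ and have bounded degree, so they lie in $\fa$. Modulo $\fa$, the matrix $G$ becomes
\[
\begin{pmatrix}Q&*\\0&\delta_2(\bt)Y\end{pmatrix}.
\]
In case (III), specialize $\bu_\nu$ to $\lambda\hat\bu_\nu$ for a general $\lambda\in K$. The upper left block of $G$ becomes a fixed matrix plus a positive power of $\lambda$ times $QQ^T$, so it is invertible over $K$. The off-diagonal blocks vanish, and the lower right block is $\delta_2(\bt)Z^+$. The resulting value is thus a nonzero scalar multiple of $w_n(Y)$ or $w_n(Z^+)$. It is nonzero modulo $\fa$ by Proposition~\ref{prop:cycle}.

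Let $I_j$ be the $\GL$-stable ideal generated by $\gamma_3,\dots,\gamma_j$. Fix $j$, take $n$ large, and suppose that $\gamma_n\in I_j$. Specialize to $V$ as just described, evaluate at $x_B$, and raise to the $q$-th power. We obtain a relation
\[
\Phi\bigl((B_{i,i'}^s)\bigr)^q\in\Bigl(\Phi_\nu\bigl((B_{i,i'}^s)\bigr)^q\Bigr)_\nu
\]
in $K[\cX]$. Here $\Phi$ is the chosen value of $\gamma_n$, and the $\Phi_\nu$ are values of $\gamma_3,\dots,\gamma_j$. The displayed polynomials are $sq$-th powers. Apply (F3), and then raise the coefficients to the $s$-th power, which is allowed because $\cX$ is defined over $\mathbf F_p$. This gives $\Phi\in(\Phi_\nu)_\nu$ in $K[\cX]$.

By (F2) and Lemma~\ref{lem:inX}, the matrix $Z$ defines a homomorphism $K[\cX]\to\Lambda/\fa$ once $pn>c+1$. Each $\Phi_\nu(Z)$ lies in the homogeneous ideal $\fn$ and has degree less than $pn$, so it lies in $\fa$. But $\Phi(Z)\notin\fa$. This contradiction shows that the chain $I_3\subset I_4\subset\cdots$ does not stabilize.

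Finally, $F$ is defined over a finite extension $k'$ of $k$, and hence so is the whole chain. As an equivariant $R$-module, $R\otimes_k k'$ is a finite direct sum of copies of $R$. So $R$ is not noetherian over $k$.
\end{proof}

We prove Theorem~\ref{thm:exist} first for domains of superlinear dimension. In the next proposition, $K$ may be any algebraically closed field of characteristic $p$.

\begin{proposition}\label{prop:domain}
Let $R$ be an equivariant quotient of $K[P]$ that is an integral domain. If $\dim R(K^n)/n$ is unbounded, then $R$ has an $N$-hyperbolic point for every $N\geq1$.
\end{proposition}
\begin{proof}
We use induction on the degree $d$ of $P$, and then on the length of its degree $d$ part. The hypothesis forces $d>0$. Choose a simple quotient $W$ of $P$ of degree $d$, with kernel $P'$. Let $R'\subset R$ be the subalgebra generated by $P'$, and put $T=K[P]\otimes_{K[P']}R'$. Then $T(V)$ is a polynomial ring over $R'(V)$ on lifts of a basis of $W(V)$, and $W(V)^*$ acts on it by translations.

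\smallskip\noindent\emph{Case 1: $T=R$, and some weight of $W$ has at least two nonzero entries.}
Let $e$ be the largest number of nonzero entries in a weight of $W$. The summand of $W(V_1\oplus\cdots\oplus V_e)$ of positive degree in every $V_i$ has a simple quotient $L_1(V_1)\otimes\cdots\otimes L_e(V_e)$. Every weight of $L_i$ has exactly one nonzero entry. By Steinberg's tensor product theorem, $L_i$ is a Frobenius twist of the standard representation. Let $p^a$ and $p^b$ be the degrees of $L_1$ and $L_2$.

Take $V_1=V_2=K^N$ and $V_i=K$ for $i>2$, so that the sum is $U_N$ with $m=e-2$. The pairing $z$ gives a nonzero invariant functional on $W(U_N)$ that vanishes on $W(K^m)$. Pull back any point of $R$ from the zero space, and translate it by this functional. The result is $N$-hyperbolic.

\smallskip\noindent\emph{Case 2: $T=R$, and every weight of $W$ has one nonzero entry.}
Then $\dim_K W(K^n)$ is linear in $n$. By induction, $R'$ has an $N$-hyperbolic point $x'$. The lifts of $x'$ to $R$ form an affine space under $W(U_N)^*$. The center of $\GL_N$ is a torus, so it fixes some lift. The fixed lifts form an affine space under $W(K^m)^*$, and each is determined by its restriction to $K^m$. The group $\GL_N(K)$ permutes these lifts and preserves their restrictions. So it fixes each of them, and they are hyperbolic.

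\smallskip\noindent\emph{Case 3: the map $T\to R$ has a kernel.}
This is Draisma's elimination step. Take a nonzero homogeneous $f\in T(K^j)$ in the kernel, of least degree over all $j$. It is not in $R'$, so it is not translation invariant. Translate $f$ by $t\omega$, for $\omega\in W(K^j)^*$, and let $t^q$ be the least positive power of $t$ that occurs. Composing two translations shows that its coefficient is additive in $\omega$. So $q$ is a power of $p$, and the coefficient is $\sum_i h_i\,\omega(b_i)^q$, where the $b_i$ form a basis of $W(K^j)$. We may assume that $h=h_1$ is nonzero. Its degree is smaller than that of $f$, so it is nonzero in $R$.

Put $P''(V)=\ker(P(K^j\oplus V)\to W(V))$. For $\phi\colon K^j\to V$, let $f_\phi$ be the coefficient of $t^{dq}$ in the image of $f$ under $(1,t\phi)\colon K^j\to K^j\oplus V$. A functional $\omega\in W(V)^*$ pulls back along this map to $t^d\phi^*\omega$. Hence translation by $\omega$ changes $f_\phi$ by
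\[
\sum_i h_i\,\omega(W(\phi)b_i)^q.
\]
Since $W$ is simple, Burnside's theorem shows that the maps $W(\phi)$ span all linear maps $W(K^j)\to W(V)$. Given $g\in P(V)$, choose a combination $\sum c_\phi W(\phi)$ that sends $b_1$ to the image of $g$ and kills the other $b_i$. Then $\sum c_\phi^qf_\phi-hg^q$ is invariant under $W(V)^*$, so it lies in the subalgebra generated by $P''(V)$. The elements $f_\phi$ vanish in $R$.

Let $R_1(V)=R(K^j\oplus V)[1/h]$, and let $R_2\subset R_1$ be generated by $P''$ and $1/h$. We have shown that $R_1^q\subset R_2$. So $R_1$ and $R_2$ have the same points, and $\dim R_2(K^n)=\dim R(K^{j+n})$. The functor $P''\oplus K$ has degree at most $d$, and its degree $d$ part is shorter than that of $P$. By induction, $R_2$ has an $N$-hyperbolic point. It gives a hyperbolic point of $R$ on $K^j\oplus U_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
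Suppose the theorem fails. Then for each $i$ there is a quotient $R_i$ of $k[P]$ with a point $x_i$ on a space $V_i$ of rank greater than $i$, but with no $N$-hyperbolic point. Fix a nonprincipal ultrafilter. Let $\widetilde K$ be the ultrapower of $K$, and let $\widetilde V$ be the ultraproduct of the $V_i$. The $x_i$ define compatible points of $\widetilde K[P]$ on all finite dimensional subspaces of $\widetilde V$. Call this system $x$.

Let $\widetilde R$ be the quotient of $\widetilde K[P]$ by the ideal of all $f$ for which the function $f_x$ is identically zero. It is a domain. By \L o\'s's theorem, the radical of $x$ has infinite codimension. So for any $\rho$ there is a subspace $V'\subset\widetilde V$ of dimension $\rho$ that meets it trivially. Finitely many of the polynomial equations defining the radical already cut out $0$ in $V'$. Adjoin to $V'$ the vectors appearing in these equations. The restriction of $x$ to the resulting space has rank at least $\rho$. By Lemma~\ref{lem:rank} and Proposition~\ref{prop:domain}, $\widetilde R$ has an $N$-hyperbolic point. Fix its parameters $m,a,b$.

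For a finite dimensional $V''\subset\widetilde V$, consider the closure of the set of pullbacks of $x$ along maps $U_N\to V''$. These irreducible varieties form a directed family whose union is dense in the variety of points of $\widetilde R$ on $U_N$. By dimension, one of them is the whole variety. Thus for some $V''$, the closure of the set of pullbacks of $x|_{V''}$ contains an $N$-hyperbolic point.

This is a first-order condition on the finitely many coordinates of $x|_{V''}$, because Zariski closures in a constructible family again form a constructible family. By \L o\'s's theorem, it holds for a pullback of some $x_i$. Then $R_i$ has an $N$-hyperbolic point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\geq1$ bound the degree of $P$, and take $r$ from Theorem~\ref{thm:exist} with $N=7d+2p^2$. By Theorem~\ref{thm:criterion}, a noetherian quotient has no point of rank greater than $r$. The bound on its dimension follows from Lemma~\ref{lem:rank}.
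\end{proof}

\begin{thebibliography}{99}
\bibitem{BDS} A.~Bik, J.~Draisma, and A.~Snowden. The geometry of polynomial representations in positive characteristic. arXiv:2406.07415.
\bibitem{Co} D.~E. Cohen. On the laws of a metabelian variety. \emph{J. Algebra} 5 (1967).
\bibitem{DP} C.~De~Concini and C.~Procesi. A characteristic free approach to invariant theory. \emph{Adv. Math.} 21 (1976).
\bibitem{Dr} J.~Draisma. Topological Noetherianity of polynomial functors. \emph{J. Amer. Math. Soc.} 32 (2019).
\bibitem{ESS} D.~Erman, S.~V Sam, and A.~Snowden. Big polynomial rings and Stillman's conjecture. \emph{Invent. Math.} 218 (2019).
\bibitem{G1} K.~Ganapathy. Non-noetherian $\GL$-algebras in characteristic two. arXiv:2408.04630.
\bibitem{G2} K.~Ganapathy. Ideal-theoretic non-noetherianity of polynomial functors in positive characteristic. arXiv:2506.15134.
\bibitem{LR} V.~Lakshmibai and K.~N. Raghavan. \emph{Standard Monomial Theory: Invariant Theoretic Approach}. Springer, 2008.
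\bibitem{MR} V.~B. Mehta and A.~Ramanathan. Frobenius splitting and cohomology vanishing for Schubert varieties. \emph{Ann. of Math.} 122 (1985).
\bibitem{NSS} R.~Nagpal, S.~V Sam, and A.~Snowden. Noetherianity of some degree two twisted commutative algebras. \emph{Selecta Math.} 22 (2016).
\bibitem{Sn} A.~Snowden. Syzygies of Segre embeddings and $\Delta$-modules. \emph{Duke Math. J.} 162 (2013).
\end{thebibliography}
\end{document}
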